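\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[A maximum principle characterises CTRW limits]{A Maximum Principle Characterises Continuous Time Random Walk Scaling Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

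\begin{abstract}
It is shown that a family of one-time transition laws, continuous in the sense of Feller, is a limit of Continuous Time Random Walks (CTRWs) if and only if it satisfies a maximum principle. Jumps and waiting times may be coupled and may depend arbitrarily on position and time. If the limit is time-homogeneous, its one-time laws determine the whole non-Markovian limit process, and their convergence implies convergence of trajectories in the $J_1$ topology. If this process leaves every starting point at once, it is a time-changed Feller process and obeys the governing equations of Baeumer and Straka. Time-dependent limits are treated under additional hypotheses. As an application, all self-similar CTRW limits which are homogeneous in space and time are identified, together with their domains of attraction.
\end{abstract}
\maketitle

\section{Introduction}

A continuous time random walk (CTRW) rests at a site for a random time, jumps, and starts afresh. With heavy-tailed waiting times it is a standard model of anomalous transport, and its scaling limits are usually described by a fractional Fokker--Planck equation (FPE); see \cite{MK}, and \cite{BT} for a recent survey. Such an equation gives the law of the particle at a single time. As the limit is not Markovian, one-time laws are commonly regarded as an incomplete description of it \citep{BF}. Indeed, different processes can solve the same fractional equation \citep{MTM}.

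Rigorous work on CTRW limits falls roughly into three groups:
\begin{itemize}
\item
Functional limit theorems \citep{BMS,MS08,Kol,SH}. One assumes that the chain of jump positions and jump times converges to a space-time process $(A_r,D_r)$. The CTRW then converges to $A$, time-changed by the inverse of $D$.
\item
Governing equations and multi-time laws for processes which are given in this time-changed form \citep{MS14,BS,ST}. In particular, \cite{BS} derive backward and forward equations when $(A_r,D_r)$ is a Feller process with space- and time-dependent coefficients.
\item
Direct passages from master or renewal equations to fractional equations, at the level of one-time laws; see e.g.\ \cite{BGLQ} and \cite{PT}.
\end{itemize}
These results give sufficient conditions, and they leave three questions. Which families of one-time laws come from CTRWs at all? Does the solution of the FPE determine the limit process? Does every CTRW limit have the time-changed form, so that the equations of \cite{BS} are the only possible ones? We give the following answers, with no assumption on tails, moments or coupling:
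\begin{itemize}
\item
A family of one-time laws with the usual Feller continuity is a CTRW limit if and only if it satisfies a maximum principle on space-time cylinders (Theorem~\ref{th:mp}).
\item
A time-homogeneous family of this kind belongs to exactly one CTRW limit process. Any CTRWs whose one-time laws converge to it, uniformly in the starting point, converge to that process in the $J_1$ topology (Theorem~\ref{th:hom}). In the time-dependent setting of \cite{BS}, the one-time laws again determine the process, and the convergence statement holds if spheres are regular (Theorem~\ref{th:inhom}).
\item
If the limit process in either convergence statement leaves its starting point at once, then the space-time chains converge to a Feller process when run on a canonical clock, and the governing equations hold with measurable coefficients (Theorem~\ref{th:structure}). Up to the choice of clock, the hypothesis of the functional limit theorems is thus necessary.
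\end{itemize}

These statements appear to be new. Their antecedents and their limits are as follows:
\begin{itemize}
\item
For Markov processes, the first answer corresponds to the theorem of \cite{Hunt} on potential kernels, and the second to the Trotter--Kurtz theorem \citep[Ch~4.2]{EK}. The semigroup property behind those results is absent here. We borrow the classical tools of balayage and domination \citep{DM}, and the idea that exit laws determine a process up to a time change \citep{BGM}.
\item
The description of semi-Markov processes and of their convergence through successive exits from balls is due to \cite{Har}. Our task is to recover the exit laws from one-time laws.
\item
\cite{Kes} proved converse limit theorems for real-valued functionals of semi-Markov chains. They are related to the case $d=1$ of Corollary~\ref{cor:iid}(b).
\item
We do not know whether the additional hypotheses for time-dependent limits in Theorem~\ref{th:inhom} can be dropped. Overshooting CTRWs are not considered.
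\end{itemize}

\paragraph{Organization of this paper:}
Section~\ref{sec:setup} fixes the setting and relates exit laws to one-time laws. The maximum principle is the subject of Section~\ref{sec:mp}, and convergence of trajectories that of Section~\ref{sec:paths}. Section~\ref{sec:structure} constructs the space-time process and derives the governing equations. Examples follow in Section~\ref{sec:examples}.

\section{CTRWs and their one-time laws}\label{sec:setup}

Write $\HH=\Rd\times[0,\infty)$, with points $z=(x,s)$. Let $\Hb=\HH\cup\{\del\}$ carry the metrisable topology in which $z_n\to\del$ means $s_n\to\infty$. The time coordinate of $\del$ is $\infty$, and functions on $\HH$ are set to $0$ there. We write $\|\cdot\|$ for the sup norm and $\omega_h$ for the modulus of continuity of $h$.

A \emph{CTRW} is a Markov chain $Z(n)=(A(n),D(n))$ on $\Hb$ with a Borel transition kernel, absorbed at $\del$, such that from every starting point $D(n)$ increases strictly while finite and tends to $\infty$. Its trajectory is
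$$X_t=A(n),\qquad D(n)\le t<D(n+1).$$
A step to $\del$ is an infinite waiting time. We consider CTRWs indexed by a parameter $c$, which tends to $\infty$ along a sequence. Their one-time laws are encoded in the operators
$$P^ch(z)=\ex^z\int_s^\infty h(X^c_t,t)\,dt,\qquad h\in C_c(\HH).$$

A \emph{propagator} is a measurable family of probability measures $P(x,s;dy,t)$ on $\Rd$, $t\ge s$, such that
\begin{enumerate}
\item[(P1)] $P(x,s;\cdot,t)\to\delta_x$ weakly as $t\downarrow s$, for every $(x,s)$;
\item[(P2)] for every $h\in C_c(\HH)$, the following function lies in $C_0(\HH)$:
$$Ph(x,s)=\int_s^\infty\int_{\Rd}h(y,t)\,P(x,s;dy,t)\,dt .$$
\end{enumerate}
No Chapman--Kolmogorov equation is assumed. Propagators with the same operator $P$ are identified, and $P$ is \emph{time-homogeneous} if it depends on $s,t$ only through $t-s$. We write
$$P^c\to P\qquad\text{if}\qquad\|P^ch-Ph\|\to0\quad\text{for all }h\in C_c(\HH).$$
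For a finite measure $\nu$ on $\HH$, let $\nu P$ be the measure $h\mapsto\nu(Ph)$. Its time marginal is $\nu(\Rd\times[0,t])\,dt$.

The candidates for the exit law from a ball can be defined through $P$ alone. For $\rho>0$, let $\CC_{x,\rho}$ be the cone of all $h\in C_c(\HH)$ with $h(y,t)\le0$ whenever $|y-x|\le\rho$. Let $\NN_{z,\rho}$ be the set of sub-probability measures $\nu$ on $\{(y,t)\in\HH:|y-x|\ge\rho\}$ such that
\begin{equation}\label{eq:sweep}
Ph(z)\le\nu(Ph)\qquad\text{for all }h\in\CC_{x,\rho}.
\end{equation}

\begin{lemma}\label{lem:sweep}
Let $\nu\in\NN_{z,\rho}$. Then $m=\delta_zP-\nu P$ is a positive measure carried by $\{|y-x|\le\rho\}$, and $\nu$ is carried by $\{t>s\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sweep}, $m(h)\le0$ on $\CC_{x,\rho}$. This cone contains all $h\le0$, and all $h$ which vanish over the ball. This gives the first claim. Positivity of the time marginal of $m$ shows that $\nu$ is carried by $\{t\ge s\}$.

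Let $0\le f\in C_c(\Rd)$ with $f(x)=0$, let $g_\eta$ be a continuous probability density supported in $(s,s+\eta)$, and put $h=f(y)g_\eta(t)$. Then $\int_{\{t=s\}}Ph\,d\nu\le Ph(z)$. As $\eta\to0$, (P1) gives $\int_{\{t=s\}}f\,d\nu=0$. Hence $\nu\{t=s\}=0$.
\end{proof}

For a CTRW started at $z$, let $T_\rho=\inf\{t\ge s:|X^c_t-x|>\rho\}$. If finite, this is the time of a jump, so the walk starts afresh at $(X^c_{T_\rho},T_\rho)$. Let $\nu^c_{z,\rho}$ be the law of this pair on $\{T_\rho<\infty\}$.

\begin{lemma}\label{lem:exit}
Let $P$ be a propagator and $P^c\to P$. Let $L\subset\HH$ be compact and $\rho,b>0$.
\begin{enumerate}[(a)]
\item If $z_c\to z\in\HH$, every vague limit point of $\nu^c_{z_c,\rho}$ lies in $\NN_{z,\rho}$.
\item $\lim_{R\to\infty}\limsup_c\sup_{z\in L}\pr^z(T_R\le b)=0$.
\item $\lim_{\delta\to0}\limsup_c\sup_{z\in L}\pr^z(T_\rho\le s+\delta)=0$.
\end{enumerate}
\end{lemma}

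\begin{proof}
(a) For $h\in\CC_{x,\rho}$, the translate $h_c(y,t)=h(y-x_c+x,t)$ lies in $\CC_{x_c,\rho}$. The Markov property at $T_\rho$ gives $P^ch_c(z_c)\le\nu^c_{z_c,\rho}(P^ch_c)$. Since $P^ch_c\to Ph\in C_0(\HH)$ uniformly, \eqref{eq:sweep} follows. The support condition clearly passes to the limit.

(b) Otherwise, along a subsequence, $z_c\to z$, $R_c\to\infty$ and $\pr^{z_c}(T_{R_c}\le b)\ge q>0$. We may assume $b>s$. Let $h=f(y)g(t)$, where $f\in C_c(\Rd)$, $0\le f\le1$, and $g$ is a continuous probability density supported in $(b,b+1)$. Then
$$P^ch(z_c)\le1-q+\sup\{P^ch(y,t):|y-x_c|>R_c,\ t\ge0\}.$$
By (P2), $Ph(z)\le1-q$. Letting $f\uparrow1$ gives a contradiction.

(c) Otherwise, along a subsequence, $z_c\to z$, $\delta_c\to0$, $\pr^{z_c}(T_\rho\le s_c+\delta_c)\ge q>0$, and $\nu^c_{z_c,\rho}$ has a vague limit $\nu$. By (b), no mass escapes to spatial infinity at bounded times, so $\nu\{t\le s\}\ge q$. This contradicts (a) and Lemma~\ref{lem:sweep}.
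\end{proof}

\section{The maximum principle}\label{sec:mp}

We say that a propagator satisfies the \emph{maximum principle} if, for every $h\in C_c(\HH)$ and every nonempty closed $F\subset\Rd$,
\begin{equation}\label{eq:mp}
h\le0\text{ outside }F\times[0,\infty)
\quad\Longrightarrow\quad
\sup_{\HH}Ph\le\sup_{F\times[0,\infty)}(Ph)^+ .
\end{equation}
Think of $Ph$ as the solution of a backward equation with source $h$. Then \eqref{eq:mp} bounds the solution by its values over the sites where the source is positive at some time. Only cylinders appear, which leaves room for memory.

\begin{theorem}[Characterisation of CTRW Limits]\label{th:mp}
Let $P$ be a propagator. There are CTRWs with $P^c\to P$ if and only if $P$ satisfies the maximum principle. If $P$ is time-homogeneous, the CTRWs can be chosen time-homogeneous. If $P$ is also translation invariant, they can be chosen with i.i.d.\ steps.
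\end{theorem}

\begin{proof}
Let $h$ and $F$ be as in \eqref{eq:mp}. Stopping a CTRW at its first visit to $F$ shows that $P^ch\le\sup_{F\times[0,\infty)}(P^ch)^+$. This inequality is preserved under uniform limits, which proves necessity. For sufficiency we fix $\rho=1/c$ and build a CTRW.

\emph{Step 1: the transition kernel.}
The sub-probability measures on $\{|y-x|\ge\rho\}$ form a vaguely compact convex set. The function $\nu(Ph)-Ph(z)$ is affine and continuous in $\nu$, and linear in $h\in\CC_{x,\rho}$. By the minimax theorem \citep{Fan} and \eqref{eq:mp},
$$\max_\nu\inf_{h}\,[\nu(Ph)-Ph(z)]=\inf_{h}\Big[\sup_{\{|y-x|\ge\rho\}}(Ph)^+-Ph(z)\Big]\ge0 .$$
Hence $\NN_{z,\rho}\neq\emptyset$. The translation argument of Lemma~\ref{lem:exit}(a) shows that $z\mapsto\NN_{z,\rho}$ has a closed graph. Its values are subsets of a compact metrisable space, so it has a Borel selection $z\mapsto\nu_z$.

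Let $Z(n)$ be the chain with kernel $\nu_z$, the missing mass being sent to $\del$. By Lemma~\ref{lem:sweep}, $D(n)$ increases strictly while finite. Moreover $m_z=\delta_zP-\nu_zP$ is positive, is carried by $\{|y-x|\le\rho\}$, and has time marginal $\pr^z(s\le t<D(1))\,dt$. Telescoping gives
\begin{equation}\label{eq:tele}
Ph(z)=\ex^z\sum_{k<n}m_{Z(k)}(h)+\ex^zPh(Z(n)),\qquad m_\del:=0 .
\end{equation}

\emph{Step 2: no explosion.}
For $h\ge0$, $Ph(Z(n))$ is a bounded supermartingale. By separability, almost surely $Ph(Z(n))$ converges for all $h\in C_c(\HH)$ at once. Consider a path with $D(n)\uparrow D(\infty)<\infty$. By (P1), the functions $Ph(\cdot,D(\infty))$ separate the points of $\Rd\cup\{\infty\}$, so $A(n)$ converges in this compact space. Its steps have length at least $\rho$, so $|A(n)|\to\infty$.

Thus $Ph(Z(n))\to0$ almost surely, whether or not $D(\infty)$ is finite, and \eqref{eq:tele} yields
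\begin{equation}\label{eq:sum}
\delta_zP=\ex^z\sum_{k\ge0}m_{Z(k)} .
\end{equation}
Comparing time marginals, $\pr^z(D(\infty)>t)=1$ for almost every $t>s$. Hence $Z(n)$ is a CTRW.

\emph{Step 3: convergence.}
Let $h$ vanish for $t\ge b$. The support and the time marginal of $m_z$ give
$$\Big|m_z(h)-\ex^z\int_s^{D(1)}h(x,t)\,dt\Big|\le\omega_h(\rho)\,\ex^z[D(1)\wedge b-s\wedge b].$$
Summing along the chain and using \eqref{eq:sum}, we get $\|P^ch-Ph\|\le b\,\omega_h(1/c)\to0$.

If $P$ is time-homogeneous, select $\nu_{(x,0)}$ and define $\nu_{(x,s)}$ by a shift in time. This preserves the properties of $\nu_z$ and $m_z$ used above. Translations in space are treated in the same way.
\end{proof}

\begin{remark}
Infinite waiting times are only a convenience. Replacing each by a waiting time $c$ and a jump of size $0$ changes nothing before time $c$.
\end{remark}

\section{Convergence of trajectories}\label{sec:paths}

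Call a propagator \emph{determinate} if it satisfies the maximum principle and, for every $z$, the set $\NN_{z,\rho}$ consists of a single measure $\nu_{z,\rho}$ for Lebesgue-almost every $\rho>0$. We first show that determinacy yields a functional limit theorem, and then prove that it holds.

\begin{proposition}\label{prop:det}
Let $P$ be determinate. Then there are laws $\pr^z$, $z\in\HH$, of a c\`adl\`ag process $(X_t)_{t\ge s}$ in $\Rd$ with propagator $P$, such that for any CTRWs with $P^c\to P$ and any starting points $z_c\to z$,
$$\{X^c_{s_c+u}\}_{u\ge0}\Rightarrow\{X_{s+u}\}_{u\ge0}\qquad\text{in the $J_1$ topology.}$$
\end{proposition}

\begin{proof}
Fix $\eps>0$, and let $\rho_0,\rho_1,\dots$ be independent and uniform on $[\eps,2\eps]$. Put $\sigma_0=s_c$ and
$$\sigma_{k+1}=\inf\{t>\sigma_k:|X^c_t-X^c_{\sigma_k}|>\rho_k\}.$$
The \emph{skeleton} $(X^c_{\sigma_k},\sigma_k)_{k\ge0}$ is itself a CTRW, with kernel $\eps^{-1}\int_\eps^{2\eps}\nu^c_{z,\rho}\,d\rho$. Its trajectory $X^{c,\eps}$ stays within $2\eps$ of $X^c$.

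Fix $b$. By Lemma~\ref{lem:exit}(b), with high probability $X^c$ stays in a fixed compact set until time $b$. By Lemma~\ref{lem:exit}(c), as long as it does so, the conditional probability of $\sigma_{k+1}-\sigma_k\le\delta$ is uniformly small when $\delta$ is small and $c$ is large. It follows first that the number $N^c_b$ of $\sigma_k\le b$ is tight. It follows next that, for small $\delta$, with high probability all gaps beginning before $b$ exceed $\delta$. The oscillation of $X^c$ on each $[\sigma_k,\sigma_{k+1})$ is at most $4\eps$. This is the usual criterion for $J_1$-tightness \citep[Cor~3.7.4]{EK}.

Next, let $z'_c\to z'\in\HH$. By Lemma~\ref{lem:exit}(a) and determinacy, the skeleton kernel at $z'_c$ converges vaguely to $\eps^{-1}\int_\eps^{2\eps}\nu_{z',\rho}\,d\rho$. By Lemma~\ref{lem:exit}(b) it converges weakly on $\Hb$, the missing mass being put at $\del$. If $z'_c\to\del$, it tends to $\delta_\del$. By induction and the extended continuous mapping theorem, the finite-dimensional laws of the skeleton converge, and their limits depend only on $P$, $z$ and $\eps$.

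For $h\in C_c(\HH)$, each term in
$$\int_{s_c}^\infty h(X^{c,\eps}_t,t)\,dt=\sum_k\int_{\sigma_k}^{\sigma_{k+1}}h(X^c_{\sigma_k},t)\,dt$$
is a continuous function of two skeleton points. Since $N^c_b$ is tight, the sum converges in law. It differs from $I^c(h)=\int_{s_c}^\infty h(X^c_t,t)\,dt$ by $O(\omega_h(2\eps))$. Letting $\eps\to0$, we see that $I^c(h)$ converges in law, to a limit which depends only on $P$, $z$ and $h$.

These functionals are $J_1$-continuous, are linear in $h$, and generate the Borel $\sigma$-field of the path space. Hence all limit points have the same law $\pr^z$. One exists by Theorem~\ref{th:mp}. Its propagator is $P$, since $\ex^{z_c}I^c(h)\to Ph(z)$.
\end{proof}

\subsection*{Time-homogeneous limits}

\begin{theorem}[Functional Limit Theorem from One-time Laws]\label{th:hom}
Every time-homogeneous propagator $P$ which satisfies the maximum principle is determinate. In particular, if $P$ is any time-homogeneous propagator and $P^c\to P$, then the CTRWs converge in the $J_1$ topology, and the law of the limit process depends only on $P$.
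\end{theorem}

The CTRWs in this theorem need not be time-homogeneous.

\begin{proof}
The second assertion follows from the first, Theorem~\ref{th:mp} and Proposition~\ref{prop:det}. For the first, fix $\lambda>0$ and define on $C_0(\Rd)$ the operator
$$Qf(x)=\lambda\int_0^\infty e^{-\lambda t}\int f(y)\,P(x,0;dy,t)\,dt .$$

\emph{Step 1.} We claim that for each $0\le V\in C_b(\Rd)$ there is a positive contraction $Q_V$ on $C_0(\Rd)$ such that
\begin{gather}
Qf-Q_Vf=Q(VQ_Vf)=Q_V(VQf),\qquad\|Q_V(Vf)\|\le\|f\|,\label{eq:res}\\
\lim_{n\to\infty}Q_{nV}(nVf)(y)=f(y)\qquad\text{if }V(y)>0.\label{eq:normal}
\end{gather}
By Theorem~\ref{th:mp}, choose time-homogeneous CTRWs with $P^c\to P$, and start them at time $0$. Put
$$K^cf(x)=\ex^x[e^{-\lambda D(1)}f(A(1))],\qquad\phi^c=1-K^c1>0 .$$
Stop the walk at step $k\ge0$ with conditional probability $\phi^cV/(1+\phi^cV)$, evaluated at $A(k)$. Let $\zeta$ be the value of $D$ at that step, and $\zeta=\infty$ if the walk is never stopped. For bounded Borel $f$, define the positive contraction
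$$Q^c_Vf(x)=\lambda\,\ex^x\int_0^\zeta e^{-\lambda t}f(X^c_t)\,dt .$$
Conditioning on the first step shows that $u=Q_V^cf$ solves
\begin{equation}\label{eq:mw}
u-K^cu+\phi^cVu=\phi^cf .
\end{equation}
It is the only bounded solution, because $(K^c)^k1=\ex\,e^{-\lambda D(k)}\to0$ pointwise. The function $\ex^x[e^{-\lambda\zeta}f(X^c_\zeta)]$ solves \eqref{eq:mw} with $Vf$ in place of $f$. Hence
\begin{equation}\label{eq:stop}
Q^c_V(Vf)(x)=\ex^x[e^{-\lambda\zeta}f(X^c_\zeta)].
\end{equation}
Uniqueness also gives
$$Q^c_V-Q^c_{V+W}=Q^c_VWQ^c_{V+W}=Q^c_{V+W}WQ^c_V ,$$
so that $Q^c_{V+W}=\sum_{j\ge0}(-Q^c_VW)^jQ^c_V$ if $0\le W\le1/2$. For $f\in C_0(\Rd)$ we have $Q^c_0f\to Qf\in C_0(\Rd)$ uniformly. Applying the series finitely many times shows that $Q^c_Vf$ converges uniformly to some $Q_Vf\in C_0(\Rd)$. Now \eqref{eq:res} follows.

Let $V\ge\eta>0$ on the closed ball of radius $\rho$ about $y$, and let $\zeta$ belong to $nV$. By \eqref{eq:stop},
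$$n\eta\,\ex^y[1-e^{-\lambda(\zeta\wedge T_\rho)}]\le Q^c_{nV}(nV)(y)\le1 .$$
Thus the event $\{\zeta\le\delta<T_\rho\}$ fails with probability at most
$$\frac1{n\eta(1-e^{-\lambda\delta})}+\pr^y(T_\rho\le\delta).$$
On this event, $|e^{-\lambda\zeta}f(X^c_\zeta)-f(y)|\le\lambda\delta\|f\|+\omega_f(\rho)$. Let $c\to\infty$, $n\to\infty$, $\delta\to0$ and $\rho\to0$, in this order. Lemma~\ref{lem:exit}(c) and \eqref{eq:stop} then give \eqref{eq:normal}.

\emph{Step 2.} Fix $z$. For $\nu\in\NN_{z,\rho}$ put $\hat\nu(dy)=\int e^{-\lambda(t-s)}\nu(dy,dt)$. Integrate $\lambda e^{-\lambda(t-s)}f(y)$ against the measure $m$ of Lemma~\ref{lem:sweep}. By time-homogeneity,
\begin{equation}\label{eq:bal}
\hat\nu Q\le\delta_xQ,\qquad\text{with equality on }\{|y-x|>\rho\}.
\end{equation}
Let $\rho<\rho'$, $\nu\in\NN_{z,\rho}$, $\nu'\in\NN_{z,\rho'}$ and $0\le f\in C_0(\Rd)$. Take $V(y)=1\wedge(|y-x|-\rho)^+$. The function $g_n=nVQ_{nV}f$ is nonnegative and vanishes for $|y-x|\le\rho$. By \eqref{eq:bal} and \eqref{eq:res},
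$$\hat\nu'(Qg_n)\le Qg_n(x)=\hat\nu(Qg_n)\le\hat\nu(Qf).$$
By \eqref{eq:res} and \eqref{eq:normal}, $Qg_n=Q_{nV}(nVQf)\to Qf$ boundedly on $\{V>0\}$, and this set carries $\hat\nu'$. Therefore
$$\hat\nu'(Qf)\le\hat\nu(Qf).$$
The subsets $\{\hat\nu(Qf):\nu\in\NN_{z,\rho}\}$ of the real line are thus ordered by $\rho$. So all but countably many of them are single points.

\emph{Step 3.} Apply this to all rational $\lambda>0$ and a countable dense set of $f\ge0$. For $\rho$ outside a countable set, and each such $\lambda$, the measure $\hat\nu Q$ is then the same for all $\nu\in\NN_{z,\rho}$. By \eqref{eq:res} and \eqref{eq:normal} with $V=1$, each $f\in C_0(\Rd)$ is the bounded pointwise limit of the functions $Q_n(nf)$, which lie in the range of $Q$. Hence $\hat\nu Q$ determines $\hat\nu$. By uniqueness of Laplace transforms, $\nu$ is determined.
\end{proof}

\begin{remark}
With waiting times equal to $1/c$ and $P$ a Feller semigroup, one recovers the Trotter--Kurtz theorem on $\Rd$. For general time-homogeneous walks, it suffices to check that $Q^c_0f\to Qf$ uniformly for all $\lambda>0$ and $f\in C_0(\Rd)$, because the functions $f(y)e^{-\lambda t}$ are total in $L^1(dt;C_0(\Rd))$. Convergence of the solutions of the Montroll--Weiss equation $u-K^cu=\phi^cf$ to the transform of a propagator is therefore already a functional limit theorem.
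\end{remark}

\subsection*{Time-dependent limits}

Let $Z_r=(A_r,D_r)$ be a Feller process on $\HH$ with $D$ strictly increasing and unbounded. Let $Ug(z)=\ex^z\int_0^\infty g(Z_r)\,dr$ be its potential kernel, and put
\begin{equation}\label{eq:timechange}
E(t)=\inf\{r:D_r>t\},\qquad X_t=\lim_{t'\downarrow t}A_{E(t')-}.
\end{equation}
We call $Z$ a \emph{model} for the propagator $P$ if:
\begin{itemize}
\item $X$ has propagator $P$, and $P=U\Psi$, where for some $\gamma,H\ge0$
\begin{equation}\label{eq:Psi}
\Psi h(x,s)=\gamma(x,s)h(x,s)+\int_0^\infty h(x,s+v)H(x,s;v)\,dv;
\end{equation}
\item on each window $\Rd\times[0,b)$, the kernels $U$ and $\Psi$ are bounded, and $\Psi^*$ is one-to-one on finite signed measures.
\end{itemize}
This is the setting of the Fokker--Planck equation of \citet[Th~2.2, Sec~3 and Th~5.2]{BS}. By their Proposition~5.1, $\Psi^*$ is one-to-one whenever $\gamma$ and $H$ do not depend on $s$. We say that \emph{spheres are regular} if $A$, started at any time at any point of any sphere, almost surely enters the open exterior of that sphere immediately.

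\begin{theorem}\label{th:inhom}
Let the propagator $P$ have a model.
\begin{enumerate}[(a)]
\item The law of the process $X$ in \eqref{eq:timechange} is the same for all models of $P$.
\item If spheres are regular for some model, then $P$ is determinate, and any CTRWs with $P^c\to P$ converge to $X$ in the $J_1$ topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $z$ and $\rho$. Let $O=\{y:|y-x|>\rho\}$, $\tau=\inf\{r\ge0:A_r\in O\}$ and $\Pi f=\ex^{\cdot}[f(Z_\tau);\tau<\infty]$. Under $\pr^z$ we have $|X_t-x|\le\rho$ for $t<D_\tau$. The strong Markov property therefore gives $\delta_z\Pi\in\NN_{z,\rho}$. We claim that
\begin{equation}\label{eq:nuPi}
\nu\Pi=\delta_z\Pi\qquad\text{for every }\nu\in\NN_{z,\rho}.
\end{equation}
Work on a window, and put $\sigma=(\delta_z-\nu)U$. By Lemma~\ref{lem:sweep}, $\Psi^*\sigma$ vanishes over $O$. As $\Psi^*$ commutes with multiplication by $\1_O(y)$ and is one-to-one, $\sigma$ vanishes over $O$. For $f$ continuous with compact support in the window, let
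$$u_n=\ex^{\cdot}\int_0^\infty ne^{-n\ell_r}f(Z_r)\,d\ell_r,\qquad\ell_r=\int_0^r\1_O(A_u)\,du .$$
The Feynman--Kac formula gives $u_n=U[n\1_O(f-u_n)]$, so $u_n(z)=\nu(u_n)$. Since $O$ is open and paths are right-continuous, $\ell_r>0$ for $r>\tau$. Hence $u_n\to\Pi f$ boundedly and pointwise, which proves \eqref{eq:nuPi}.

(a) Let $\Pi_1,\Pi_2$ belong to two models, and put $\nu_i=\delta_z\Pi_i$. By \eqref{eq:nuPi}, $\nu_1\Pi_2=\nu_2$ and $\nu_2\Pi_1=\nu_1$. Let $w(x,s)=e^{-s}$. Since $D$ is strictly increasing, $\Pi_iw\le w$, with equality only at points from which $\tau=0$ almost surely. Thus $\nu_2(w)\le\nu_1(w)\le\nu_2(w)$, and so $\Pi_2(z',\cdot)=\delta_{z'}$ for $\nu_1$-almost every $z'$. Hence $\nu_1=\nu_2$.

The values of $Z$ at the successive exits of $A$ from balls of radius $\rho$ therefore form a CTRW with the same law in both models. Its trajectory stays within $\rho$ of $X$. Now let $\rho\to0$.

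(b) If spheres are regular, then $\nu\Pi=\nu$ for $\nu\in\NN_{z,\rho}$, so $\NN_{z,\rho}=\{\delta_z\Pi\}$ by \eqref{eq:nuPi}. The CTRWs just constructed, with $\rho=1/c$, satisfy $P^c\to P$ and converge to $X$. Theorem~\ref{th:mp} and Proposition~\ref{prop:det} finish the proof.
\end{proof}

\section{The space-time process and the governing equations}\label{sec:structure}

We now show that the form \eqref{eq:timechange} is forced. The number of steps is not a suitable clock, since adding jumps of size $0$ changes it without changing $X^c$. Instead, let $Z^c_r=(A^c_r,D^c_r)$, $r\ge0$, follow the chain $Z^c(n)$ and hold at each $z\in\HH$ for an exponential time with mean
$$\phi^c(z)=\ex^z[1-e^{-(D^c(1)-s)}].$$
Since $D^c(n)\to\infty$, the conditional Borel--Cantelli lemma shows that this process does not explode.

A determinate propagator is called \emph{instantaneous} if under each $\pr^z$ the limit process is almost surely not constant on any interval $[s,s+\delta)$. It suffices that $P(x,s;\{x\},t)=0$ for every $(x,s)$ and almost every $t>s$.

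\begin{theorem}[Structure of CTRW Limits]\label{th:structure}
Let $P$ be determinate and instantaneous. Then there is a Feller process $Z=(A,D)$ on $\HH$, possibly killed by being sent to $\del$, with the following properties.
\begin{enumerate}[(a)]
\item For any CTRWs with $P^c\to P$ and any starting points $z_c\to z\in\HH$, we have $Z^c\Rightarrow Z$ in the $J_1$ topology on paths in $\Hb$.
\item $D$ increases strictly while finite and tends to $\infty$, and the limit process $X$ has the law of \eqref{eq:timechange}.
\item $P=U\Psi$, where $\Psi$ has the form \eqref{eq:Psi} with universally measurable coefficients, and each $H(z;\cdot)$ is the tail of a L\'evy measure on $(0,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S^c_r$ and $U^c$ be the semigroup and the potential kernel of $Z^c$, and let $w(x,s)=e^{-s}$. Let $G^c_t$ be the last jump time $D^c(n)\le t$. For $g=w\tilde g$ with $\tilde g$ bounded,
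\begin{equation}\label{eq:age}
U^cg(z)=\ex^z\sum_{n\ge0}(\phi^cg)(Z^c(n))=\ex^z\int_s^\infty e^{-t}\,\tilde g(X^c_t,G^c_t)\,dt .
\end{equation}
In particular $U^cw=w$, and hence
\begin{equation}\label{eq:clock}
\ex^ze^{-D^c_r}=e^{-s-r}.
\end{equation}

\emph{Step 1: the potentials converge.}
Let $g\in C_c(\HH)$ vanish for $t\ge b$, and let $z_c\to z$. Let $G^{c,\eps}_t$ and $U^{c,\eps}$ be the corresponding objects for the skeleton in the proof of Proposition~\ref{prop:det}. As in that proof,
$$U^{c,\eps}g(z_c)=\ex^{z_c}\sum_k\tilde g(X^c_{\sigma_k},\sigma_k)(e^{-\sigma_k}-e^{-\sigma_{k+1}})$$
converges to a limit which depends on the walks only through $P$.

We compare this with \eqref{eq:age}. Fix $\delta>0$. If $G^c_t-G^{c,\eps}_t\le\delta$, the two values of $\tilde g$ at time $t$ differ by at most $\omega_{\tilde g}(2\eps+\delta)$. Suppose instead that $G^c_t-G^{c,\eps}_t>\delta$ and that one of the two values is nonzero. Then $G^{c,\eps}_t<j\delta\le G^c_t$ for some $1\le j\le b/\delta+1$. The first jump time $R_j\ge j\delta$ satisfies $R_j\le t$. On $[R_j,t]$ the walk stays within $4\eps$ of $X^c_{R_j}$, and for $\eps\le1$ this point lies in a compact set $L\subset\Rd$ depending only on $g$. The Markov property at $R_j$ gives
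$$\|U^cg-U^{c,\eps}g\|\le\omega_{\tilde g}(2\eps+\delta)+2\|\tilde g\|\Big(\frac b\delta+1\Big)\sup_{x'\in L,\,s'\ge0}\ex^{z'}[e^{-s'}-e^{-T_{4\eps}}].$$
The supremum tends to $0$ as $c\to\infty$ and then $\eps\to0$. To see this, note that large $s'$ contribute little, so by compactness we may take $z'_c\to z'\in\HH$ and $\eps_c\to0$. For any $\eta,\rho>0$, Proposition~\ref{prop:det} gives
$$\liminf_c\pr^{z_c'}(T_{4\eps_c}<s'_c+\eta)\ge\pr^{z'}\Big(\sup_{u<\eta}|X_{s'+u}-x'|>\rho\Big).$$
The right side tends to $1$ as $\rho\to0$, because $P$ is instantaneous.

It follows that $U^cg(z_c)$ converges to a limit $Ug(z)$ determined by $P$. As $z_c\to z$ was arbitrary, $Ug$ is continuous and the convergence is locally uniform. To control large $x$, choose $0\le h\in C_c(\HH)$ with $Ph\ge2$ on the support of $g$. For large $c$ we have $P^ch\ge1$ there, and so
\begin{equation}\label{eq:far}
\pr^z(Z^c\text{ visits the support of }g)\le P^ch(z).
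\end{equation}
With (P2), this shows that $U^cg\to Ug\in C_0(\HH)$ uniformly.

\emph{Step 2: proof of (a).}
On bounded functions which vanish for $t\ge b$, the resolvents $U^c_q$ of $Z^c$, $q\ge0$, have norm at most $e^b$. The series $U^c_{q+p}=\sum_j(-pU^c_q)^jU^c_q$, valid for $p\le e^{-b}/2$, extends Step~1 to all of them. By \eqref{eq:clock}, for $u\le r$,
$$|S^c_ug(z)-g(z)|\le\omega_g(\rho+\delta)+2\|g\|\Big(\frac r{1-e^{-\delta}}+\pr^z(T_\rho\le s+\delta)\Big).$$
Using Lemma~\ref{lem:exit}(c) on compact sets and \eqref{eq:far} outside them, we get
$$\lim_{r\to0}\limsup_c\sup_{u\le r}\|S^c_ug-g\|=0 .$$
So $S^c_rg$ is uniformly close to its average over $[r,r+\delta]$. Since the exponentials $e^{-qu}$ are total in $L^1(du)$, that average is uniformly close to a fixed linear combination of the $U^c_qg$. Hence $S^c_rg$ converges uniformly to some $S_rg\in C_0(\HH)$. The limit extends to a strongly continuous positive contraction semigroup on $C_0(\HH)$, determined by $P$. Let $Z$ be its Feller process.

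For c\`adl\`ag Markov processes, uniform convergence of the semigroups to a Feller semigroup implies $J_1$ convergence \citep[Th~4.2.11]{EK}. So $Z^c\Rightarrow Z$ as paths in the one-point compactification of $\HH$. By Lemma~\ref{lem:exit}(b) we can choose $M_j$ such that, with probability as close to $1$ as we like, $Z^c$ stays in
$$\{\del\}\cup\{(y,t):|y|\le M_j\text{ for all integers }j>t\}.$$
This set is compact, and on it the topologies of $\Hb$ and of the compactification agree. This proves (a).

\emph{Step 3: proof of (b).}
The identity \eqref{eq:clock} passes to the limit, so $D_r\to\infty$. By Skorokhod's representation, assume $Z^c\to Z$ almost surely. After changes of the parameter $r$, which do not affect $X^c$, the convergence is locally uniform.

Let $t>s$ and $r=E(t)$. If $D_{r-}<t<D_r$, then for large $c$ we have $X^c_t=A^c_{r-}$, which tends to $A_{r-}$. For all but countably many of the remaining $t$, $Z$ is continuous at $r$, and $D$ equals $t$ only at $r$. Again $X^c_t\to A_{r-}$. The functionals $I^c(h)$ now identify the law of $X$ with that of \eqref{eq:timechange}.

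By (a) and Lemma~\ref{lem:exit}(c), the probability that $|A_r-x|>\rho$ and $D_r<s+\delta$ for some $r$ tends to $0$ with $\delta$. So $A_r=x$ as long as $D_r=s$. If $D$ were initially constant with positive probability, $z$ would be a holding point of $Z$. A Feller process leaves a holding point by a jump, and this jump must increase $D$. Then $X$ would be initially constant, contrary to assumption. Hence $D_r>s$ for all $r>0$. The Markov property at rational times shows that $D$ increases strictly while finite.

\emph{Step 4: proof of (c).}
Let $D^\circ$ be the continuous part of $D-s$, and put
$$B_r=D^\circ_r+\sum_{u\le r}(1-e^{-\Delta D_u}).$$
Then $w(Z_r)=w(z)-\int_0^rw(Z_{u-})\,dB_u$. By \eqref{eq:clock}, $w(Z_r)+\int_0^rw(Z_u)\,du$ is a martingale. So $B$ has compensator $r$ up to the lifetime.

We use two facts on Hunt processes \citep[\S\S66, 73]{Sharpe}. The jumps are compensated by $N(Z_r,\cdot)\,dC_r$, for a kernel $N$ and a continuous additive functional $C$. A continuous additive functional whose increments are dominated by $dr$ has the form $\int_0^rf(Z_u)\,du$. Apply the second fact to $D^\circ$ and to the compensator of $B-D^\circ$. We obtain $dD^\circ_r=\gamma(Z_r)\,dr$, and a compensator $k(Z_r;dv)\,dr$ for the jumps of $D$, with
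$$\gamma(z)+\int_{(0,\infty]}(1-e^{-v})\,k(z;dv)=1 .$$
Put $H(z;v)=k(z;(v,\infty])$. By (b) and the compensation formula,
$$Ph(z)=\ex^z\Big[\int_0^\infty h(Z_r)\,dD^\circ_r+\sum_r\int_{D_{r-}}^{D_r}h(A_{r-},t)\,dt\Big]=U\Psi h(z).\qedhere$$
\end{proof}

\begin{remark}
The factorisation in (c) is the identity from which \cite{BS} derive both governing equations. Let $\mathcal A$ be the generator of $Z$, and work on a window, where $U=-\mathcal A^{-1}$ is bounded. Then $v=Ph$ solves the backward equation $-\mathcal Av=\Psi h$ in the integrated form $v-S_rv=\int_0^rS_u\Psi h\,du$. The forward equation reads $\mu P=\Psi^*\sigma$, where $\sigma$ is the unique solution of $\mathcal A^*\sigma=-\mu$. Continuity of $\gamma$ and $H$ is not asserted.
\end{remark}

\begin{corollary}
Let $P$ be a time-homogeneous propagator with $P(x,0;\{x\},t)=0$ for all $x$ and $t>0$. The following are equivalent:
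\begin{enumerate}[(i)]
\item $P$ satisfies the maximum principle;
\item $P^c\to P$ for some CTRWs;
\item $P$ is the propagator of the time change \eqref{eq:timechange} of a possibly killed Feller process $(A,D)$, where $D$ increases strictly to $\infty$.
\end{enumerate}
The law of the process $X$ in (iii) is determined by $P$.
\end{corollary}

\begin{proof}
Theorems~\ref{th:mp}, \ref{th:hom} and \ref{th:structure} give (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii). Given (iii), the successive exits of $A$ from balls of radius $1/c$ form CTRWs which stay within $1/c$ of $X$. This gives (ii), and uniqueness follows from Theorem~\ref{th:hom}.
\end{proof}

\section{Examples from anomalous diffusion}\label{sec:examples}

\subsection{Time-dependent forces and variable exponents}

The first two examples of \citet[Sec~6]{BS} are subdiffusion in a bounded time-dependent force field and subdiffusion with a spatially varying exponent $\beta(x)$. In both, $H$ does not depend on $s$, and $A$ is a Brownian motion with bounded drift. Spheres are regular by the law of the iterated logarithm, so Theorem~\ref{th:inhom}(b) applies. Hence any CTRWs with $P^c\to P$, where $P$ solves one of these fractional FPEs, have the same $J_1$ limit. Their jumps may be coupled to the waiting times, and their step laws may oscillate in space and time without converging.

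For the third example, a L\'evy Walk approximation with drift, Theorem~\ref{th:inhom}(a) applies. If the drift does not depend on time, so does Theorem~\ref{th:hom}.

\subsection{Self-similar limits and domains of attraction}

Let $\theta>0$, and let $Y$ be a random vector with $\pr(Y=0)<1$. The laws of $x+(t-s)^\theta Y$ form a propagator $P_Y$. The next result shows that the coupled fractional diffusion equations of \cite{BMS} follow from scaling and the maximum principle alone, and that a domain of attraction hypothesis is necessary.

\begin{corollary}\label{cor:iid}
\begin{enumerate}[(a)]
\item
Let $P_Y$ satisfy the maximum principle. Then there are $\beta\in(0,1]$ and a L\'evy process $(A,D)$, with $\ex\,e^{ik\cdot A_r-\lambda D_r}=e^{-r\psi(k,\lambda)}$, such that $\psi(0,\lambda)=\lambda^\beta$, $\psi(a^\theta k,a\lambda)=a^\beta\psi(k,\lambda)$ for all $a>0$, and
\begin{equation}\label{eq:frac}
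\int_0^\infty e^{-\lambda t}\,\ex\,e^{it^\theta k\cdot Y}\,dt=\frac{\lambda^{\beta-1}}{\psi(k,\lambda)} .
\end{equation}
\item
Let $\tilde X$ be a CTRW started at the origin, with i.i.d.\ steps $(J_j,W_j)$ in $\Rd\times(0,\infty)$. Suppose that $\tilde X_t/B(t)\Rightarrow Y$ as $t\to\infty$, where $B$ varies regularly with index $\theta$. Then (a) applies, $\{\tilde X_{ct}/B(c)\}_{t\ge0}$ converges in the $J_1$ topology, and with $n_c=1/\ex[1-e^{-W_1/c}]$,
$$\sum_{j\le n_c}\big(J_j/B(c),\,W_j/c\big)\Rightarrow(A_1,D_1).$$
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{th:mp}, there are CTRWs with i.i.d.\ steps $(J^c,W^c)$ and $P^c\to P_Y$. The walks with steps $(a^\theta J^c,aW^c)$ have the same limiting propagator. By Theorem~\ref{th:hom}, the limit $X$ started at the origin is therefore self-similar. So its initial holding time is almost surely $0$ or $\infty$.

Suppose it is infinite with probability $q>0$. Then $\liminf_c\pr^0(T_\rho>1)\ge q$ for every $\rho$. A path with $n+1$ values on $[0,1)$ which are pairwise more than $2\rho$ apart makes at least $n$ successive exits from balls of radius $\rho$. The set of such paths is open, so its probability under the limit law is at most $(1-q)^n$. Letting $\rho\to0$ and then $n\to\infty$, we see that $X$ takes finitely many values on $[0,1)$. Its holding time is then positive, hence infinite, and $Y=0$ almost surely. This contradiction shows that $P_Y$ is instantaneous.

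The processes $Z^c$ are compound Poisson, with exponents
$$\psi^c(k,\lambda)=\frac{\ex[1-e^{ik\cdot J^c-\lambda W^c}]}{\ex[1-e^{-W^c}]},\qquad\lambda>0 .$$
By Theorem~\ref{th:structure}(a), $\psi^c$ converges to the exponent $\psi$ of a possibly killed L\'evy process $Z$. The rescaled walks have exponents $\psi^c(a^\theta k,a\lambda)/\psi^c(0,a)$ and the same limit $Z$. Hence
$$\psi(a^\theta k,a\lambda)=\psi(0,a)\,\psi(k,\lambda).$$
Taking $k=0$ gives $\psi(0,\lambda)=\lambda^\beta$, with $\beta\in[0,1]$ since $\psi(0,\cdot)$ is nondecreasing and concave. As $D$ increases strictly, $\beta>0$, and so there is no killing. The Fourier--Laplace transform of the law of $X^c_t$ is $\psi^c(0,\lambda)/(\lambda\psi^c(k,\lambda))$. Letting $c\to\infty$ gives \eqref{eq:frac}.

(b) The walks with steps $(J_j/B(c),W_j/c)$ satisfy $X^c_t\Rightarrow t^\theta Y$ for every $t>0$. The translates of any $h\in C_c(\HH)$ are bounded and equicontinuous, so $P^c\to P_Y$. Thus Theorems~\ref{th:mp} and \ref{th:hom} and the proof of (a) apply to these walks. Finally $n_c\to\infty$, and $(1-\psi^c/n_c)^{\lfloor n_c\rfloor}\to e^{-\psi}$.
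\end{proof}

\subsection{Models which are not CTRW limits}

Let $Y$ be standard Gaussian, so that $P_Y$ gives the one-time laws of fractional Brownian motion with Hurst index $\theta$. The left side of \eqref{eq:frac} is asymptotic to $C|k|^{-1/\theta}$ as $|k|\to\infty$, with $C$ independent of $\lambda$. If \eqref{eq:frac} holds, then $|\psi(k,1)|\to\infty$ and $\psi(k,\lambda)/\psi(k,1)\to\lambda^{\beta-1}$. But the L\'evy--Khintchine formula gives $|\psi(k,\lambda)-\psi(k,1)|\le|\lambda^\beta-1|$. Hence $\beta=1$, so $X$ is a L\'evy process and $\theta=1/2$. For $\theta\ne1/2$ there are therefore no CTRWs with $P^c\to P_Y$, however heterogeneous the medium.

It also matters that the walker rests between renewals. Let a particle instead move, between consecutive renewals, with i.i.d.\ standard Cauchy velocities which are independent of the renewal times. Its displacement at time $t$ is Cauchy with scale $t$, whatever the law of the waiting times. For such walks the one-time laws do not determine the process, and Theorem~\ref{th:hom} has no analogue.

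\end{document}
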